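\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{parskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TL}{\mathbb{T}_L}
\newcommand{\PL}{\mathbb{P}^\beta_L}
\newcommand{\EL}{\mathbb{E}^\beta_L}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\La}{\Lambda}
\newcommand{\Gain}{\mathsf{Gain}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

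\begin{document}
\title{A phase transition for the one-component plasma on the product of the plane and a flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the classical one-component plasma (identical point charges, exact Coulomb interaction, uniform background, no external field) has a phase transition on $\R^2\times\F$, for a suitable flat torus $\F$ which can be taken arbitrarily small. At low temperature an isometry of $\F$ is spontaneously broken, and the Dobrushin--Lanford--Ruelle (DLR) equations have several solutions invariant under the motions of the plane. At high temperature the correlations of the order parameter decay exponentially.

The proof combines a maximum principle, a colouring lemma and a Peierls argument. It uses no information on the planar ground states. The torus has large dimension, and the strictly planar case remains open.
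\end{abstract}

\section{Introduction}
Let $\F$ be a flat torus, with Haar probability measure $\dd\theta$. Denote its characters by $e^{ik\cdot\theta}$, and the corresponding eigenvalues of $-\Delta$ by $m_k^2$. For $z=(x,\theta)\in\R^2\times\F$, the \emph{Coulomb kernel} is
\begin{equation}\label{def:G}
G(z):=-\log|x|+W(x,\theta),\qquad W(x,\theta):=\sum_{k\neq0}K_0(m_k|x|)\,e^{ik\cdot\theta},
\end{equation}
where $K_0$ is the modified Bessel function. It solves $-\Delta G=2\pi\delta_0$. If $\F$ has dimension $d\geq 1$, then up to normalization $G$ is the Coulomb kernel of $\R^{d+2}$ summed over periodic images.

For an integer $L$, let $\TL:=(\R/L\Z)^2$, and let $g_L$ be the mean-zero solution of $-\Delta g_L=2\pi(\delta_0-L^{-2})$ on $\TL$. The Coulomb kernel of $\TL\times\F$ with a uniform neutralizing background is
\[
G_L:=g_L+W_L,\qquad W_L(x,\theta):=\sum_{p\in\Z^2}W(x+Lp,\theta).
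\]
The \emph{one-component plasma} (OCP, or jellium) at inverse temperature $\beta>0$ is the law of $N=L^2$ points $z_i=(x_i,\theta_i)\in\TL\times\F$ given by
\begin{equation}\label{def:P}
\dd\PL\propto e^{-\beta\HH}\prod_{i=1}^N\dd x_i\,\dd\theta_i,\qquad \HH:=\sum_{i<j}G_L(z_i-z_j).
\end{equation}
We write $\EL$ for its expectation. When $\F$ is a point, this is the two-dimensional one-component plasma (2DOCP) with periodic boundary conditions.

Leblé \cite{Leb} gave a meaning to the DLR equations of the 2DOCP, proved that the infinite-volume limit points solve them, and asked whether the solution is unique. The underlying question is whether Coulomb repulsion in a uniform background can produce a phase transition. We show that it can when $\F$ is well chosen.

\subsection{Main results}
Let $\Conf$ be the space of locally finite configurations in $\R^2\times\F$, with the vague topology. A map $\sigma:\F\to\F$ acts on $\Conf$ through the second coordinate. If $\Ob$ is a local function on $\Conf$, then $\Ob_x$ denotes its value on the configuration seen from $x$.

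\paragraph{The phase transition.}
\begin{theorem}\label{theo:PT}
There exist a flat torus $\F$, an isometric involution $\sigma$ of $\F$, a continuous local function $\Ob:\Conf\to[-1,1]$ with $\Ob\circ\sigma=-\Ob$, an integer $K$ and constants $0<\beta_-<\beta_+<\infty$, $C<\infty$, such that the following holds for all large enough multiples $L$ of $K$ and all $x\in\TL$.
\begin{enumerate}
\item If $\beta\geq\beta_+$, then $\EL[\Ob_0\Ob_x]\geq\frac12$.
\item If $\beta\leq\beta_-$, then $|\EL[\Ob_0\Ob_x]|\leq Ce^{-|x|}$.
\end{enumerate}
The diameter of $\F$ can be taken arbitrarily small.
\end{theorem}
The torus is described in Section \ref{sec:torus}. It is a rescaled small deformation of the torus dual to the root lattice $D_d$, with $d=q^2$. The involution is the transposition of $q\times q$ matrices. In the next two statements, $\F$, $\sigma$, $\Ob$, $K$ and $\beta_+$ are those of Theorem \ref{theo:PT}.

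\paragraph{The DLR equations.}
We follow \cite{Leb}. Fix a smooth radial function $\omega:\R^2\to[0,1]$ equal to $1$ on the unit disk and vanishing for $|x|\geq2$, and let $\omega_p:=\omega(2^{-p}\,\cdot)$. For a closed disk $\La$ centered at $0$, a configuration $(z_j)$ and $z=(x,\theta)\in\La\times\F$, set
\[
V^p_\La(z):=\frac\pi2|x|^2+\sum_{j:\,x_j\notin\La}\omega_p(x_j)\big(G(z-z_j)+\log|x_j|\big).
\]
The first term is the potential of the background. Let $\gamma^p_\La$ be the probability kernel which keeps the points outside $\La\times\F$ and the number of points inside, and resamples the inside points with density proportional to
\[
\exp\Big(-\beta\sum_{i<j}G(z_i-z_j)-\beta\sum_iV^p_\La(z_i)\Big).
\]
We say that a point process $\Pp$ \emph{satisfies the DLR equations} when, for every such $\La$, the functions $V^p_\La$ converge $\Pp$-a.s. uniformly as $p\to\infty$, and the limiting kernel $\gamma_\La$ preserves $\Pp$.

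\begin{theorem}\label{theo:DLR}
For $\beta\geq\beta_+$, the laws $\PL$ have limit points as $L\to\infty$, and every limit point satisfies the DLR equations.
\end{theorem}

\paragraph{Non-uniqueness.}
\begin{theorem}\label{theo:NU}
For $\beta\geq\beta_+$, the DLR equations have two mutually singular solutions $\Pp^+$ and $\Pp^-$. Both are invariant under the isometries of $\R^2$ and the translations of $\F$. They are exchanged by $\sigma$, and $\pm\E_{\Pp^\pm}[\Ob]\geq\frac12$.
\end{theorem}

\subsection{The mechanism}
Call $x_i$ the \emph{position} and $\theta_i$ the \emph{spin} of particle $i$. When $\F$ is small, the positions feel a logarithmic repulsion and the spins feel the weak short-range interaction $W$. This interaction is positive definite, so it is of antiferromagnetic type.

We choose $\F$ so that, at all relevant distances, $W(x,\cdot)$ is minimal on the same finite set $\Dm=\Dm_+\cup\Dm_-$, whose two halves are exchanged by $\sigma$. This set has two properties.
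\begin{itemize}
\item If the three spin differences of a triangle lie in $\Dm$, then they lie in the same half.
\item Each half is rich enough to minimize all the bonds of any graph of bounded degree at once.
\end{itemize}
So the choice of a half acts as a \emph{ferromagnetic} Ising variable, for every separated and relatively dense set of positions. As $\sigma$ does not move the positions, flipping the interior of a contour does not change the logarithmic energy. We therefore never need to know whether the positions form a crystal, a polycrystal or a liquid. We only need that clusters and holes are rare in the sense of Peierls.

\subsection{Connection with the literature}
\paragraph{One extended direction.} Jellium on the line \cite{Kun} and on tubes such as $\R\times\F$ \cite{AGL,AJJ} breaks translation invariance. This comes from the boundedness of charge fluctuations and holds at every temperature.

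\paragraph{Two extended directions.} The 2DOCP is expected to freeze near $\beta\approx140$, see \cite{Lew}. Its limit points exist \cite{AS} and are translation-invariant at every temperature \cite{Leb}. Boursier and Leblé \cite{BL} prove exponential decay of correlations and uniqueness of the Gibbs state at high temperature. Muratov and Simon \cite{MS} announce a computer-assisted proof of crystallization at zero temperature. We do not use these results. To our knowledge, Theorem \ref{theo:PT} is the first proof of a transition in temperature for the uniform OCP on a flat space.

\paragraph{Continuum phase transitions.} The rigorous examples that we know of use several species \cite{Rue}, a Kac interaction \cite{LMP}, a potential built for the purpose \cite{OAI}, or negative curvature \cite{BMP}. Here the interaction is the Green function of a flat space, and only the period lattice is chosen.

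\paragraph{Origin of the tools.} Moving a charge to a smeared position is the basis of Lieb's separation argument (see \cite{RNS}) and of Thoma's isotropic averaging \cite{Tho}. Section \ref{sec:planar} combines this idea with a maximum principle to treat holes, and many regions at once. The minimum of the sum of the characters over the roots of $D_d$ appears in \cite{DMMV}, in connection with colourings of lattices. An Ising variable created by frustrated continuous spins goes back to Villain \cite{Vil}. Section \ref{sec:high} uses the cluster representation of \cite{ES,Wol}, and the truncation argument of Section \ref{sec:DLR} is modelled on \cite{Leb}.

\subsection{Open questions}
Our results fall short of a phase transition for the 2DOCP itself, and their limits should be kept in mind.
\begin{itemize}
\item The states $\Pp^\pm$ have the same projection to the plane. We prove nothing about freezing of the positions.
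\item The dimension of $\F$ is a large universal constant, which we do not compute. Is there a transition for a torus of small dimension?
\item At high temperature we prove that the order parameter decorrelates. We do not prove uniqueness of the Gibbs state.
\end{itemize}

\subsection{Plan of the paper}
Section \ref{sec:prelim} defines $\F$. Section \ref{sec:planar} controls the positions at low temperature, and Section \ref{sec:colour} contains the colouring lemma. The two parts of Theorem \ref{theo:PT} are proved in Sections \ref{sec:low} and \ref{sec:high}, and Theorems \ref{theo:DLR} and \ref{theo:NU} in Section \ref{sec:DLR}. An appendix proves the estimates on $W_L$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $|x|$ for the distance to $0$ in $\R^2$ or $\TL$, and $\DD(x,r)$ for the closed disk. A \emph{site} is a point with integer coordinates. The location of a particle and the distance between two particles always refer to the positions $x_i$. We let $\bX:=\sum_i\delta_{x_i}$, and we let $n(x)$ be the number of particles in $\DD(x,1/4)$.

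\subsection{The torus}\label{sec:torus}
Let $q$ be a multiple of $4$, let $I:=\{1,\dots,q\}^2$, and view $\R^I$ as the space of $q\times q$ matrices. As a group,
\[
\F:=\R^I/\big(2\pi\Z^I+\pi\Z\mathbf 1\big),
\]
where $\mathbf 1$ has all entries equal to $1$. Its characters are indexed by the $k\in\Z^I$ whose entries have an even sum. For $b,c\in I$, set $A_{bc}=1$ if $b$ and $c$ are in different rows and in different columns, and $A_{bc}=0$ otherwise. Given $a>0$ and a large $\mu$, we give $\F$ the flat metric for which
\begin{equation}\label{def:mk}
m_k^2=\frac{\mu^2}{2}\Big(|k|^2+\frac a\mu\,k\cdot Ak\Big).
\end{equation}
Its diameter tends to $0$ as $\mu\to\infty$. Permutations of the rows, permutations of the columns and the transposition $\sigma$ are isometries, so they preserve $W_L(x,\cdot)$. This metric enters only through \eqref{def:mk}. Below, distances between spins are measured with the standard Euclidean norm of $\R^I$.

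We identify a matrix of signs with the point of $\F$ whose entries are $0$ where the sign is $+1$ and $\pi$ where it is $-1$. Opposite matrices give the same point, and distinct points of this form are at distance at least $\pi$. For $s\in\{\pm1\}^q$, let $\iota(s)$ be the sign matrix whose $i$-th row is constant and equal to $s_i$. Set
\[
\Dm_+:=\Big\{\iota(s):\sum_is_i=0\Big\},\qquad \Dm_-:=\sigma\Dm_+,\qquad\Dm:=\Dm_+\cup\Dm_-.
\]
We have $\iota(s)-\iota(s')=\iota(ss')$, where $ss'$ is the entrywise product. This difference is in $\Dm$ if and only if $s\perp s'$. We say that $\theta$ has \emph{type} $\pm$ when $\dist(\theta,\Dm_\pm)\leq\frac12$.

\begin{lemma}\label{lem:triangle}
If all pairwise differences of a family of spins have a type, then they all have the same type.
\end{lemma}
\begin{proof}
It suffices to consider three spins. As $3/2<\pi$, the points of $\Dm$ closest to their three differences add up to zero. The sum of a point of $\Dm_+$ and a point of $\Dm_-$ is a matrix $(s_is'_j)$ with $s$ and $s'$ non-constant. Neither its rows nor its columns are constant, so it is not in $\Dm$.
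\end{proof}

The next lemma is proved in Appendix \ref{app:kernel}.

\begin{lemma}[The spin interaction]\label{lem:kernel}
Fix $q$ and $0<r_*<1<R_*$. If $a$ is small enough, and then $\mu$ is large enough, we have for all $L\geq4R_*$ and all $\theta\in\F$:
\begin{align}
|W_L(x,\theta)|&\leq e^{-\mu|x|/2}&&\text{if }|x|\geq r_*,\label{W1}\\
W_L(x,\theta)&\geq\log(|x|/r_*)-1&&\text{if }0<|x|\leq r_*.\label{W2}
\end{align}
Moreover, if $r_*\leq|x|\leq R_*$, then
\begin{equation}\label{W3}
e^{-\mu(|x|+1)}\dist(\theta,\Dm)^2\leq W_L(x,\theta)-\min W_L(x,\cdot)\leq\dist(\theta,\Dm)^2.
\end{equation}
\end{lemma}

\subsection{Order of the parameters}\label{sec:order}
Section \ref{sec:planar} fixes universal constants $r_0\leq\frac12$ and $R_0\geq3$, which do not depend on $q$. We then set
\[
r_*:=r_0/5,\qquad R:=10R_0,\qquad R_*:=330R.
\]
Let $\Delta_0$ be the largest number of $r_0$-separated points in a disk of radius $R_*$. We take $q$ from Lemma \ref{lem:colour} with this $\Delta_0$, and $a$ from Lemma \ref{lem:kernel}. Next $\mu$ is taken large. The inverse temperature is chosen last.

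\section{Clusters and holes at low temperature}\label{sec:planar}
In this section $C$ and $c$ are universal. We only use \eqref{W1} and \eqref{W2}. The constants $\delta$ (small), $\rho_0$ (a large integer), $A_0:=\rho_0^2$, $r_0$ (small) and $R_0$ (a large integer) are chosen in this order, and $\mu$ is large compared to all of them.

\begin{definition}
A site $y$ is \emph{regular} when:
\begin{enumerate}
\item[(R1)] $n(x)\leq A_0+\delta|x-y|^2$ for all $x\in\TL$;
\item[(R2)] every particle in $\DD(y,1)$ is at distance at least $r_0$ from all the others;
\item[(R3)] $\DD(y,R_0)$ contains a particle.
\end{enumerate}
A particle is \emph{regular} when it is within distance $1$ of a regular site.
\end{definition}

\begin{proposition}\label{prop:planar}
There are universal $c,\beta_1>0$ such that, for $\beta\geq\beta_1$ and every set $S$ of sites,
\[
\PL(\text{no site of $S$ is regular})\leq e^{-c\beta|S|}.
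\]
\end{proposition}

\subsection{Moving one particle}
Let $\chi$ be the uniform probability density on the unit disk. Set $\bar g:=g_L*\chi$ and $U:=\bar g*\bX$, so that $\Delta U=2\pi(1-\chi*\bX)$. By Newton's theorem,
\begin{equation}\label{Newton}
g_L-\bar g=\kappa-\frac{\pi}{4L^2},\qquad\kappa(x):=\Big(-\log|x|-\frac{1-|x|^2}2\Big)\mathbf 1_{|x|\leq1}.
\end{equation}
The function $\kappa$ is non-negative and radially non-increasing, and $\kappa(x)>0.3$ for $|x|\leq\frac12$. Let $\bar\kappa$ be the minimum of $\kappa$ and of its value at radius $r_0$. By \eqref{W1} and \eqref{W2} with $r_*=r_0/5$, we have $\kappa+W_L\geq\bar\kappa-\delta e^{-|x|}$.

Suppose that we move particle $j$ to a uniform point of $\DD(y,1)\times\F$. Since $W_L(x,\cdot)$ has mean zero, the energy decreases on average by
\[
\Gain(j,y):=\sum_{i\neq j}\big(G_L(z_j-z_i)-\bar g(y-x_i)\big).
\]
The standard bound $|\nabla g_L(x)|\leq C/|x|$ gives $\bar g(0)-\bar g(x)\leq C\log(2+|x|)$. Hence
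\begin{equation}\label{gain}
\Gain(j,y)\geq U(x_j)-U(y)+\sum_{i\neq j}\bar\kappa(x_i-x_j)-\delta\sum_ie^{-|x_i-x_j|}-C\log(2+|x_j-y|).
\end{equation}

\begin{lemma}[Maximum principle]\label{lem:max}
Lift the configuration periodically to $\R^2$. For all $y\in\R^2$ and $0<\varepsilon\leq1$, there is a particle $x_j$ of the lift such that
\[
\sup_{x\in\R^2}\big(U(x)-\varepsilon|x-y|^2\big)\leq U(x_j)-\varepsilon|x_j-y|^2+C\Big(1+\sup_{\DD(x_j,4)}n\Big).
\]
\end{lemma}
\begin{proof}
The function $F:=U-\varepsilon|\cdot-y|^2$ has a maximum point $x^*$, and $\Delta F=2\pi-4\varepsilon-2\pi\chi*\bX$. So $F$ is strictly subharmonic at distance more than $1$ from the particles, and some $x_j$ lies in $\DD(x^*,1)$. The function $u:=F(x^*)-F$ is non-negative and vanishes at $x^*$. Harnack's inequality for the Poisson equation gives $u(x_j)\leq C\sup_{\DD(x^*,2)}|\Delta u|$.
\end{proof}

For an integer $\rho\geq\rho_0$, say that the site $y$ is \emph{$\rho$-unstable} when both of the following hold:
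\begin{itemize}
\item $\DD(y,\rho)$ contains a particle $j$ and a point $y'$ with $\Gain(j,y')\geq\delta\rho^2/20$;
\item $\DD(y,\rho+1)$ contains at most $e^\rho$ particles.
\end{itemize}

\begin{lemma}\label{lem:unstable}
A site $y$ which is not regular is $\rho$-unstable for some $\rho\geq\rho_0$.
\end{lemma}
\begin{proof}
\emph{Case 1: (R1) fails.} Let $x$ maximize $n(x)/(A_0+\delta|x-y|^2)$, and put $n:=n(x)>A_0$. By maximality, $n(x')\leq2n(1+|x'-x|^2)$ for all $x'$. For a particle $j$ in $\DD(x,1/4)$, inequality \eqref{gain} gives
\[
\Gain(j,x_j)\geq0.3(n-1)-C\delta n-C\geq n/5.
\]
Take $\rho:=\lceil\sqrt{n/\delta}\,\rceil+1$. Then $\rho\geq\rho_0$, $x_j\in\DD(y,\rho)$ and $n/5\geq\delta\rho^2/20$. The disk $\DD(y,\rho+1)$ contains at most $C\rho^6\leq e^\rho$ particles.

In the two remaining cases (R1) holds. So for all $\rho\geq\rho_0$, the disk $\DD(y,\rho+1)$ contains at most $C\rho^4\leq e^\rho$ particles.

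\emph{Case 2: (R2) fails}, because of a particle $j\in\DD(y,1)$. Then \eqref{gain} gives $\Gain(j,x_j)\geq|\log r_0|-CA_0$. This exceeds $\delta\rho_0^2/20$ if $r_0$ is small. Take $\rho=\rho_0$.

\emph{Case 3: (R3) fails.} Apply Lemma \ref{lem:max} with $\varepsilon=1$, and let $t:=|x_j-y|>R_0$. Evaluating the supremum at $x=y$ and using (R1), we get $U(x_j)-U(y)\geq t^2-C(A_0+\delta t^2)$. By \eqref{gain} and (R1),
\[
\Gain(j,y)\geq t^2-C(A_0+\delta t^2)-C\log(2+t)\geq t^2/2
\]
if $\delta$ is small and $R_0$ is large. Take $\rho=\lceil t\rceil$.
\end{proof}

\subsection{Moving many particles: proof of Proposition \ref{prop:planar}}
Suppose that no site of $S$ is regular. By Lemma \ref{lem:unstable} and Vitali's covering lemma, there are $y_1,\dots,y_p\in S$ and radii $\rho_1,\dots,\rho_p$ such that $y_b$ is $\rho_b$-unstable, the disks $\DD(y_b,\rho_b+3)$ are disjoint, and $\sum_b\rho_b^2\geq c|S|$. Fix such sites and radii. Let $\mathcal A$ be the event that each $y_b$ is $\rho_b$-unstable, and let $D_b:=\DD(y_b,\rho_b+1)$.

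\paragraph{Step 1. The gains add up.} On $\mathcal A$, let $j_b$ and $y_b'$ be the particles and points given by instability. Let $\nu_b$ be the uniform law on $\DD(y'_b,1)\times\F$. Let $\E_\nu\HH$ be the mean energy after moving each $j_b$ independently according to $\nu_b$. Then
\[
\HH-\E_\nu\HH=\sum_b\Gain(j_b,y'_b)-\sum_{b<b'}\iint G_L(z-z')\,\dd(\nu_b-\delta_{z_{j_b}})(z)\,\dd(\nu_{b'}-\delta_{z_{j_{b'}}})(z').
\]
In the last sum, $W_L$ contributes only through pairs of Dirac masses. This contribution is at most $Cp$ by \eqref{W1}.

For the contribution of $g_L$, \eqref{Newton} lets us replace the $b$-th signed measure by $\zeta_b:=\chi(\cdot-y'_b)-\chi(\cdot-x_{j_b})$. Since $g_L$ is positive definite, this contribution is at most $\frac12\iint g_L\,\zeta\,\zeta$, where $\zeta:=\sum_b\zeta_b$. That quantity is in turn at most $\pi\int|E|^2$, for any vector field $E$ with divergence $\zeta$.

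Sliding $\chi$ along the segments from $x_{j_b}$ to $y_b$ and from $y_b$ to $y'_b$ gives a field with divergence $\zeta_b$. It is bounded by $C$, and supported in a subset of $D_b$ of area at most $C\rho_b$. These supports are disjoint, so for $\rho_0$ large,
\begin{equation}\label{multigain}
\HH-\E_\nu\HH\geq\sum_b\Big(\frac{\delta\rho_b^2}{20}-C\rho_b\Big)\geq T:=\frac\delta{40}\sum_b\rho_b^2.
\end{equation}

\paragraph{Step 2. The probability of $\mathcal A$.} When all the $D_b$ are occupied, pick a particle uniformly at random in each of them. Given the labels of the picked particles and all the other particles, the picked ones have density proportional to $e^{-\beta\HH}$ on $\prod_b(D_b\times\F)$. By Jensen's inequality, the normalizing constant is at least $\pi^pe^{-\beta\E_\nu\HH}$, for every choice of unit disks $\DD(y'_b,1)\subset D_b$. Hence the conditional probability that $\HH-\E_\nu\HH\geq T$ for some such choice is at most $e^{-\beta T}\prod_b(\rho_b+1)^2$.

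On $\mathcal A$, we pick the particles $j_b$ with probability at least $\prod_be^{-\rho_b}$. So \eqref{multigain} gives
\[
\PL(\mathcal A)\leq\prod_be^{\rho_b}(\rho_b+1)^2e^{-\beta\delta\rho_b^2/40}.
\]
Half of the exponent yields a factor $e^{-c\beta|S|}$. For large $\beta$, the other half pays for the sum over the radii. There are at most $2^{|S|}$ choices of sites, and the proposition follows. \qed

\section{Colouring with orthogonal sign vectors}\label{sec:colour}
Call $s\in\{\pm1\}^q$ \emph{even} when it has an even number of entries $-1$. As $4$ divides $q$, this means that $\sum_is_i\equiv0$ modulo $4$. Products of even vectors are even. A vector orthogonal to an even vector is even, since the two differ in $q/2$ entries.

\begin{lemma}[Repairing a colouring]\label{lem:colour}
For every $\Delta_0$ there is a multiple $q$ of $4$ with the following property. Consider a finite graph with degrees at most $\Delta_0$, a set $Y$ of vertices, and an even vector $s_v\in\{\pm1\}^q$ at each vertex $v$. Then there are even vectors $s'_v$, equal to $s_v$ for $v\notin Y$, such that:
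\begin{enumerate}
\item if $vw$ is an edge and $s_v\perp s_w$, then $s'_v\perp s'_w$;
\item if $v$ and all its neighbours are in $Y$, then $s'_v\perp s'_w$ for every neighbour $w$ of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
A family of $p$ sign vectors splits $\{1,\dots,q\}$ into \emph{atoms} $I_\alpha$, $\alpha\in\{\pm1\}^p$, according to the values of their entries. To a sign vector $s$ we associate the sums $y_\alpha:=\sum_{i\in I_\alpha}s_i$. The possible families $(y_\alpha)$ are exactly those with $|y_\alpha|\leq|I_\alpha|$ and $y_\alpha\equiv|I_\alpha|$ modulo $2$. The vector $s$ is orthogonal to the $w$-th member of the family if and only if $\sum_\alpha\alpha_wy_\alpha=0$. Below, $B_1$ and $B_2$ depend only on $\Delta_0$.

\emph{Fact 1. Let $p\leq\Delta_0^2$, and let $s$ be even and orthogonal to some members of the family. Then there is an even vector, orthogonal to the same members, with $|y_\alpha|\leq B_1$ for all $\alpha$.}

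Consider the integer solutions $(y_\alpha)$ of the relevant orthogonality equations which have the same residues modulo $4$ as the sums of $s$ and lie in the same closed orthant. Order them by comparing each $|y_\alpha|$. This set has finitely many minimal elements, because every subset of $\mathbb N^m$ does (Dickson's lemma). There are finitely many choices of equations, residues and orthant, independently of $q$. So all minimal elements are bounded by some $B_1$. A minimal element below the sums of $s$ comes from an even sign vector.

\emph{Fact 2. Let $1\leq p\leq\Delta_0$. If the members of the family are even and all $2^p$ atoms have size at least $B_2$, then some even vector is orthogonal to all the members.}

Let $\mathcal L\subset\Z^p$ be the group generated by the vectors $\alpha$. It contains $2\Z^p$. The coordinates of $\sum_\alpha|I_\alpha|\alpha$ are the sums of the entries of the members, so this vector lies in $4\Z^p\subset2\mathcal L$. Let $y^0_\alpha\in\{0,1\}$ be the parity of $|I_\alpha|$. Then $\sum_\alpha y^0_\alpha\alpha=2\sum_\alpha t_\alpha\alpha$ for some integers $t_\alpha$. These can be chosen bounded in terms of $p$, since there are finitely many possible $y^0$. The family $y^0-2t$ solves the orthogonality equations, and it comes from a sign vector if $B_2$ is large enough.

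\emph{The construction.} To \emph{refresh} a vertex $v$ is to replace its vector by the one given by Fact 1. We apply Fact 1 to the family of the current vectors at the other vertices within distance $2$ of $v$, and we keep all existing orthogonality relations between $v$ and its neighbours.

Suppose that every neighbour of $v$ has been refreshed since it was last changed in any other way. Order these neighbours by the time of their last refresh. They are within distance $2$ of each other. So each of their vectors splits every atom of the preceding ones into two parts whose sizes differ by at most $2^{\Delta_0^2}B_1$. By induction, all atoms of the family of neighbours have size at least $2^{-\Delta_0}q-2^{\Delta_0^2}B_1$. We choose $q$ so that this is at least $B_2$.

Now refresh all vertices of $Y$. Then take in turn each non-isolated $v\in Y$ whose neighbours are all in $Y$. Give it a vector orthogonal to all its neighbours by Fact 2, and refresh it. No step destroys orthogonality along an edge.
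\end{proof}

\section{Long-range order: proof of Theorem \ref{theo:PT}, first part}\label{sec:low}
The parameters are those of Section \ref{sec:order}. In this section $C$ and $c$ may depend on $q$ and $a$, but not on $\mu$, $\beta$ or $L$. We take $\mu$ large and such that $\lambda:=e^{\mu R}$ is an integer, and we set
\[
h:=\lambda^6,\qquad\ell:=\lambda^{12},\qquad K:=\lambda^{100}.
\]
Let $L\geq100K$ be a multiple of $K$. The \emph{excess energy} of a pair is
\[
e_{ij}:=W_L(x_i-x_j,\theta_i-\theta_j)-\min W_L(x_i-x_j,\cdot)\geq0.
\]
For fixed positions, $\HH$ equals $\sum_{i<j}e_{ij}$ up to a constant. By \eqref{W3}, if $r_0\leq|x_i-x_j|\leq R_*$, then
\begin{equation}\label{excess}
\lambda^{-1-|x_i-x_j|/R}\dist(\theta_i-\theta_j,\Dm)^2\leq e_{ij}\leq\dist(\theta_i-\theta_j,\Dm)^2.
\end{equation}
If particle $i$ is regular, then (R1), (R2) and \eqref{W1} give, for all values of the spins,
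\begin{equation}\label{tail}
\sum_{j\neq i}e_{ij}\leq C,\qquad\sum_{j:\,|x_i-x_j|>18R}e_{ij}\leq C\lambda^{-6},\qquad\sum_{j:\,|x_i-x_j|>R_*}e_{ij}\leq C\lambda^{-110}.
\end{equation}

\subsection{Good boxes and the order parameter}
Tile $\TL$ by \emph{boxes} of side $K$ with corners in $K\Z^2$. Two boxes are \emph{adjacent} when they share at least a corner, and connectedness of sets of boxes refers to this notion. For a box $B$, let $B^+$ and $\hat B$ be its neighbourhoods of widths $K/10$ and $K/5$ in the supremum norm.

We call $B$ \emph{regular} when all sites within sup-distance $K$ of it are regular. We call it \emph{good} when it is regular and
\[
\mathcal E(B):=\sum_{i<j:\ x_i,x_j\in\hat B}e_{ij}\leq K\lambda^{-5}.
\]
The other boxes are \emph{bad}.

Let $B$ be regular and let $y$ be a site of $B^+$. By (R3) at $y$ and at $y+(3R_0,0)$, the disk $\DD(y,4R_0)$ contains two particles. We say that $y$ is \emph{ordered} when $\theta_i-\theta_j$ has a type for all distinct particles $i,j$ in $\DD(y,4R_0+1)$. By Lemma \ref{lem:triangle} this type is then the same for all these pairs, and we call it the \emph{sign} of $y$. Two ordered nearest-neighbour sites share a pair of particles, so they have the same sign.

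\begin{lemma}\label{lem:sign}
Every good box $B$ has a sign $\varsigma(B)\in\{\pm1\}$ such that all but at most $CK^2\lambda^{-6}$ sites of $B^+$ are ordered with this sign. Adjacent good boxes have the same sign.
\end{lemma}
\begin{proof}
By \eqref{excess}, near each non-ordered site there is a pair with $e_{ij}\geq\lambda^{-2}/4$. Each pair serves at most $C$ sites. So $B^+$ contains at most $M:=CK\lambda^{-3}$ non-ordered sites.

Call a row or column of sites of $B^+$ \emph{clean} when all its sites are ordered. The sign is constant along it. Clean rows and clean columns exist and cross each other, so they all have the same sign. Any exceptional site lies in a non-clean row and in a non-clean column, so there are at most $M^2$ of them. Finally, if $B$ and $B'$ are adjacent, then $B^+\cap B'^+$ contains a square of side $K/5$, which has more than $2M^2$ sites.
\end{proof}

Choose a continuous $f:\F\to[-1,1]$ with $f\circ\sigma=-f$, equal to $1$ at the points of type $+$. Choose continuous radial functions $u,v:\R^2\to[0,1]$ such that $u=1$ on $\DD(0,K/40)$, $u=0$ outside $\DD(0,K/20)$, $v=1$ on $\DD(0,3R_0)$ and $v=0$ outside $\DD(0,4R_0)$. Define
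\[
\Ob:=\Psi\Big(\sum_{i\neq j}u(x_i)\,v(x_i-x_j)\,f(\theta_i-\theta_j)\Big),\qquad\Psi(t):=\max(-1,\min(t,1)).
\]
Then $\Ob\circ\sigma=-\Ob$, and
\begin{equation}\label{Osign}
\Ob_x=\varsigma(B)\quad\text{whenever $x$ lies in a good box $B$.}
\end{equation}
Indeed, let $i$ be a particle within distance $1$ of a site which is ordered with sign $\varsigma(B)$. All the pairs $(i,j)$ in the sum have $f=\varsigma(B)$, and by (R3) at least one of them has $v=1$. By (R3) again, these particles contribute at least $cK^2$ in absolute value. By Lemma \ref{lem:sign} and (R1), the other particles contribute at most $CK^2\lambda^{-6}$.

\subsection{The Peierls estimate}
\begin{definition}
A non-empty set $\Gamma$ of boxes is a \emph{contour} when:
\begin{itemize}
\item its boxes are bad, and the other boxes adjacent to it are good;
\item in each connected component of its complement, the boxes adjacent to $\Gamma$ all have the same sign.
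\end{itemize}
We do not require $\Gamma$ to be connected.
\end{definition}

\begin{proposition}\label{prop:Peierls}
Fix $\mu$ large enough, and let $\tau>0$. For $\beta$ large enough, uniformly in $L$, any given set $\Gamma$ of $n$ boxes is a contour with probability at most $e^{-\tau n}$.
\end{proposition}
\begin{proof}
Suppose that $\Gamma$ contains more than $n/K^2$ boxes which are not regular. Then at least $cn/K^2$ of the $CK^2n$ sites near $\Gamma$ are not regular. By Proposition \ref{prop:planar}, this has probability at most $2^{CK^2n}e^{-c\beta n/K^2}$.

From now on we fix positions for which $\Gamma$ contains at most $n/K^2$ such boxes. We consider spins $\theta$ for which $\Gamma$ is a contour, and we build new spins $\theta'$ with lower energy.

\paragraph{Step 1. Flipping.} Let $\mathcal F$ be the union of the components of the complement of $\Gamma$ whose boxes adjacent to $\Gamma$ have sign $-1$. Set $\tilde\theta_i:=\sigma\theta_i$ if $x_i\in\mathcal F$, and $\tilde\theta_i:=\theta_i$ otherwise.

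\paragraph{Step 2. Choosing where to cut.} For $t\in\ell\Z\cap[K/4,K/3]$, let $\Gamma_t$ be the neighbourhood of $\Gamma$ of width $t$ in the supremum norm. Its boundary is a union of at most $CnK/\ell$ \emph{edges} of the grid $\ell\Z^2$. The boundaries for different $t$ are disjoint. Each such edge $\mathsf e$ lies in the closure of a good box $B$ adjacent to $\Gamma$. We call $\mathsf e$ \emph{perfect} when:
\begin{enumerate}
\item[(a)] $\dist(\theta_i-\theta_j,\Dm)\leq\ell^{-2}$ for all distinct particles $i,j$ within distance $\ell$ of $\mathsf e$ such that $|x_i-x_j|\leq18R$;
\item[(b)] the sites within distance $\ell/2$ of $\mathsf e$, which by (a) are ordered with a common sign, have sign $\varsigma(B)$.
\end{enumerate}
If (a) fails, then some pair near $\mathsf e$ has $e_{ij}\geq\lambda^{-19}\ell^{-4}=\lambda^{-67}$. This happens for at most $CK\lambda^{62}$ edges of $B$. If (a) holds and (b) fails, then $c\ell^2$ sites near $\mathsf e$ are exceptional in the sense of Lemma \ref{lem:sign}. This happens for at most $CK^2\lambda^{-30}$ edges of $B$.

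So, counting over all $t$, at most $CnK^2\lambda^{-30}$ edges are not perfect. There are at least $cK/\ell$ values of $t$. We can therefore choose $t$ such that
\begin{equation}\label{imperfect}
\text{the non-perfect edges of $\partial\Gamma_t$ have total length at most $CnK\lambda^{-6}$.}
\end{equation}
Let $Y$ be the set of regular particles in $\Gamma_t$. It has at most $CK^2n$ elements. We will only change $\tilde\theta$ on $Y$.

\paragraph{Step 3. The spins near a perfect edge.} Let $\mathsf e$ be perfect. The particles within distance $\ell$ of $\mathsf e$ lie in a single component of the complement of $\Gamma$. So they were either all flipped or all left unchanged, and for $\tilde\theta$ the sites in (b) have sign $+1$.

Fix a particle $i_0$ within distance $\ell/4$ of $\mathsf e$, and put $\varphi_{\mathsf e}:=\tilde\theta_{i_0}$. Let $i$ be another such particle. Following a path of sites and using (R3), we join $i_0$ to $i$ by a chain of at most $C\ell$ particles, in which consecutive ones lie in a disk $\DD(y,4R_0+1)$ with $y$ a site as in (b). Each increment of $\tilde\theta$ along the chain is within $\ell^{-2}$ of $\Dm_+$. Summing the increments gives
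\begin{equation}\label{repr}
\tilde\theta_i=\varphi_{\mathsf e}+\iota(s_i)+O(1/\ell),\qquad s_i\in\{\pm1\}^q\text{ even}.
\end{equation}
If two such particles are at distance at most $18R$, then (a) and \eqref{repr} force $\iota(s_is_j)\in\Dm$. This means that $s_i\perp s_j$.

\paragraph{Step 4. The new spins.} The \emph{base} of a perfect edge $\mathsf e$ is obtained by removing a piece of length $2h$ at each end. Let $P_{\mathsf e}\subset\Gamma_t$ be the rectangle of height $h$ on this base. These rectangles are disjoint. Lift $\varphi_{\mathsf e}$ to a vector of $\R^I$ of norm at most $C$, and define $\psi:\Gamma_t\to\R^I$ by
\[
\psi(x):=\Big(1-\frac{\dist(x,\mathsf e)}h\Big)\varphi_{\mathsf e}\ \text{ on }P_{\mathsf e},\qquad\psi:=0\ \text{ outside the rectangles}.
\]
Consider the graph whose vertices are the regular particles, two of them being joined when their distance is at most $R_*$. By (R2), its degrees are at most $\Delta_0$. Give the particles within distance $2R_*$ of a base the vectors $s_i$ of \eqref{repr}, and give the others the vector $(1,\dots,1)$. Apply Lemma \ref{lem:colour} with the set $Y$ to obtain vectors $s'_i$. For arbitrary $\xi_i\in\R^I$ with $|\xi_i|\leq1/K$, set
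\[
\theta'_i:=\psi(x_i)+\iota(s'_i)+\xi_i\ \text{ for }i\in Y,\qquad\theta'_i:=\tilde\theta_i\ \text{ for }i\notin Y.
\]
Write $e'_{ij}$ for the new excess energies.

\paragraph{Step 5. Pairs with a member in $Y$.} Let $\Sigma$ consist of the lateral sides of the rectangles and of the part of $\partial\Gamma_t$ not covered by the bases. It is a union of segments of length at least $h$. By \eqref{imperfect} and $h/\ell=\lambda^{-6}$, its total length is at most $CnK\lambda^{-6}$. We bound $\sum_je'_{ij}$ for $i\in Y$ in three cases.

\emph{(i) The particle $i$ is within distance $R_*$ of $\Sigma$, or lies in a box which is not regular.} Any non-regular box meeting $\Gamma_t$ belongs to $\Gamma$. So there are at most $CnK\lambda^{-6}+Cn$ such particles. Each contributes at most $C$ by \eqref{tail}.

In the other two cases, all the particles in $\DD(x_i,R_*)$ are regular.

\emph{(ii) The disk $\DD(x_i,R_*)$ avoids $\Sigma$ but meets $\partial\Gamma_t$.} It then meets the base of a single perfect edge $\mathsf e$, and its intersection with $\Gamma_t$ lies in $P_{\mathsf e}$. Every particle $j$ in this disk satisfies $\theta'_j=\varphi_{\mathsf e}+\iota(s'_j)+O(1/h)$. This follows from the definition of $\psi$ if $j\in Y$, and from \eqref{repr} otherwise. If $|x_i-x_j|\leq18R$, then $s'_i\perp s'_j$ by Step 3 and item 1 of Lemma \ref{lem:colour}. So \eqref{excess} and \eqref{tail} give $\sum_je'_{ij}\leq Ch^{-2}+C\lambda^{-6}$. There are at most $CnK$ such particles.

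\emph{(iii) The disk $\DD(x_i,R_*)$ avoids $\Sigma$ and $\partial\Gamma_t$.} All neighbours $j$ of $i$ in the graph are in $Y$, so $s'_i\perp s'_j$ by item 2 of Lemma \ref{lem:colour}. On this disk, $\psi$ is $C/h$-Lipschitz, and it vanishes unless the disk meets a rectangle. So $\sum_je'_{ij}\leq CK^{-2}+C\lambda^{-110}$ for at most $CnK^2$ particles, with an additional term $Ch^{-2}$ for at most $CnKh$ of them.

Adding the three cases,
\begin{equation}\label{new}
\sum_{i\in Y}\sum_{j\neq i}e'_{ij}\leq CnK\lambda^{-6}.
\end{equation}
On the other hand, each regular box $B$ of $\Gamma$ has $\mathcal E(B)>K\lambda^{-5}$, and the particles of $\hat B$ are in $Y$. A pair is counted in at most four of the $\mathcal E(B)$. Hence
\begin{equation}\label{old}
\sum_{i<j:\ i,j\in Y}e_{ij}\geq\frac14\Big(n-\frac n{K^2}\Big)K\lambda^{-5}\geq\frac15nK\lambda^{-5}.
\end{equation}

\paragraph{Step 6. Pairs with no member in $Y$.} The energy of such a pair changes only if exactly one of its members, say $i$, lies in $\mathcal F$. The particles of $\mathcal F\cap\Gamma_t$ lie in good boxes, so they belong to $Y$. Thus $x_i\notin\Gamma_t$.

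A shortest segment from $x_i$ to $x_j$ leaves $\mathcal F$ at a point of $\partial\Gamma$, which is on the boundary of a good box. So $|x_i-x_j|\geq K/4$, and the segment passes within distance $1$ of one of at most $CnK$ regular sites $y$. By \eqref{W1} and (R1), the total change is at most
\[
\sum_y2e^{-\mu K/16}\Big(\sum_ie^{-\mu(|x_i-y|-1)/4}\Big)^2\leq CnKe^{-\mu K/16+\mu/2}\leq n.
\]
Together with \eqref{new} and \eqref{old}, this shows that for $\mu$ large enough,
\begin{equation}\label{drop}
\HH(\theta')\leq\HH(\theta)-n.
\end{equation}

\paragraph{Step 7. The probability.} Fix the values of $\mathcal F$ and $t$, for which there are at most $2^{8n}K$ choices. The set $Y$ is then determined by the positions. Let $\mathsf v$ be the Haar measure of a ball of radius $1/K$ in $\F$. Since \eqref{drop} holds for all choices of the $\xi_i$, every $\theta$ leading to these values satisfies
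\[
e^{-\beta\HH(\theta)}\leq e^{-\beta n}\,\mathsf v^{-|Y|}\int_{\F^Y}e^{-\beta\HH(\theta'_Y,\tilde\theta_{Y^c})}\,\dd\theta'_Y.
\]
The map $\theta_{Y^c}\mapsto\tilde\theta_{Y^c}$ preserves the Haar measure. Integrating over $\theta$, we find that these spins have conditional probability at most $e^{-\beta n}\mathsf v^{-CK^2n}$ given the positions. Altogether,
\[
\PL(\Gamma\text{ is a contour})\leq2^{CK^2n}e^{-c\beta n/K^2}+2^{8n}K\,\mathsf v^{-CK^2n}e^{-\beta n}.
\]
This is at most $e^{-\tau n}$ for $\beta$ large.
\end{proof}

\subsection{Conclusion}
Call a connected component of the set of bad boxes \emph{small} if it fits in a square of side $L/4$, and \emph{large} otherwise. The \emph{hull} of a small component consists of its boxes and of the boxes that it surrounds.

We use the following standard fact \cite{Tim}. In the planar grid with our adjacency, let $\gamma$ be a finite connected set. In each component of the complement of $\gamma$, the boxes adjacent to $\gamma$ form a connected set. With Lemma \ref{lem:sign}, this shows that every small component is a contour.

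Now give all the boxes of each maximal hull the sign of its outer boundary, and let the good boxes outside the hulls keep their sign. This defines a function on the complement of the large components, which is equal on adjacent boxes. It agrees with $\varsigma$ on the boxes adjacent to a large component, since these lie in no hull. Two consequences follow.
\begin{itemize}
\item The union of the large components is a contour, if it is not empty.
\item If there is no large component, then all boxes outside the hulls are good and have the same sign.
\end{itemize}

There are at most $C^n$ connected sets of $n$ boxes whose hull contains a given box. A large component has more than $L/(4K)$ boxes. So the number of possible unions of large components with $n$ boxes in total is at most $C^n(L/K)^{8Kn/L}$, which is again at most $C^n$.

Take $\tau$ large in Proposition \ref{prop:Peierls}. Then, with probability at least $3/4$, there is no large component and neither $0$ nor $x$ lies in a hull. On this event $\Ob_0\Ob_x=1$ by \eqref{Osign}. Hence $\EL[\Ob_0\Ob_x]\geq\frac12$. We take $\beta_+\geq\beta_1$. \qed

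\section{High temperature: proof of Theorem \ref{theo:PT}, second part}\label{sec:high}
\begin{lemma}\label{lem:corr}
There is a universal $C$ such that, for $\beta\leq1$ and $L\geq\max(\beta^{-1/2},4R_*)$, the $p$-point correlation function of $\PL$ with respect to $\dd x\,\dd\theta$ is at most $C^p$, for all $p$.
\end{lemma}
\begin{proof}
The ratio of two consecutive correlation functions is the one-point density $\varrho$ of the gas in which some particles are held fixed. So it suffices to show that $\varrho\leq C$, uniformly in the fixed particles.

Let $b:=\beta^{-1/2}\geq1$. Let $\phi$ be the periodization of the probability density $K_0(|x|/b)/(2\pi b^2)$, and let $\phi_2:=\phi*\phi$. In Fourier variables one checks that $g_L-g_L*\phi_2=2\pi b^2(\phi+\phi_2-2L^{-2})$. We have $K_0(r/b)\geq K_0(r)\geq-\log r$. So \eqref{W1} and \eqref{W2} give, for $\mu$ large,
\[
G_L-g_L*\phi_2\geq K_0(|x|/b)+W_L-4\pi b^2L^{-2}\geq c\mathbf 1_{|x|\leq b}-4\pi b^2L^{-2}.
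\]
Move a free particle from $z=(x,\theta)$ to a random point with law $\phi_2(x'-x)\,\dd x'\dd\theta'$. The energy increases on average by at most $4\pi b^2-c\nu$, where $\nu$ is the number of other free particles in $\DD(x,b)$. Jensen's inequality, integrated over the other free particles, gives
\begin{equation}\label{meanvalue}
\varrho(z)\,\E\big[e^{c\beta\nu}\,\big|\,\text{a particle is at }z\big]\leq e^{4\pi}\int\phi_2(x'-x)\varrho(z')\,\dd z'\leq C\beta m.
\end{equation}
Here $m$ is the largest mean number of free particles in a disk of radius $b/2$. We used that, before periodization, $\phi_2(x)\leq Cb^{-2}e^{-|x|/(2b)}$.

Integrate \eqref{meanvalue} over a disk achieving $m$, and let $\mathcal M$ be the number of free particles in it. We get $\E[\mathcal Me^{c\beta(\mathcal M-1)}]\leq Cm$. By convexity, $me^{c\beta(m-1)}\leq Cm$, so $\beta m\leq C$. Then \eqref{meanvalue} gives $\varrho\leq C$.
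\end{proof}

Given the configuration, put $w_{ij}:=W_L(x_i-x_j,\theta_i-\theta_j)$ and $w^\sigma_{ij}:=W_L(x_i-x_j,\sigma\theta_i-\theta_j)$. Open each pair independently with probability $(1-e^{\beta(w_{ij}-w^\sigma_{ij})})_+$.

In the joint law, a closed pair has spin weight $\min(e^{-\beta w_{ij}},e^{-\beta w^\sigma_{ij}})$. This weight is unchanged when $\sigma$ is applied to either spin. The weight of an open pair is unchanged when $\sigma$ is applied to both spins. So the joint law is preserved by applying $\sigma$ to all the open clusters which meet $\DD(0,K)$. This operation changes the sign of $\Ob_0$. It leaves $\Ob_x$ unchanged, unless an open path joins $\DD(0,K)$ to $\DD(x,K)$. Hence $|\EL[\Ob_0\Ob_x]|$ is at most the probability of such a path.

By \eqref{def:G} and \eqref{W1}, there is a finite function $w$ on $(0,\infty)$, independent of $L$, such that $|W_L(x,\theta)|\leq w(|x|)$ and $w(r)=e^{-\mu r/2}$ for $r\geq r_*$. A pair at distance $r$ is open with probability at most $\min(1,2\beta w(r))$. By dominated convergence,
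\[
J(\beta):=\int_{\R^2}\min\big(1,2\beta w(|x|)\big)e^{|x|}\,\dd x\longrightarrow0\quad\text{as }\beta\to0.
\]
By Lemma \ref{lem:corr}, the mean number of open self-avoiding paths with $p$ steps from $\DD(0,K)$ to $\DD(x,K)$ is at most $\pi K^2e^{2K-|x|}C^{p+1}J(\beta)^p$. We choose $\beta_-\leq1$ such that $CJ(\beta_-)\leq\frac12$, and sum over $p$. \qed

\section{The DLR equations: proofs of Theorems \ref{theo:DLR} and \ref{theo:NU}}\label{sec:DLR}
Here $\beta\geq\beta_+$. Constants may depend on $\beta$, $\F$ and $\La$, but not on $L$ or $p$. The law $\PL$ is translation-invariant with intensity $1$. So limit points exist, and they are translation-invariant with intensity at most $1$.

\subsection{Sublinear growth of the potential}
\begin{lemma}\label{lem:sublinear}
Let $\Phi:=g_L*\bX$. Then $\EL|\Phi(x)-U(0)|\leq C(1+|x|)^{1/2}$ for all $x\in\TL$.
\end{lemma}
\begin{proof}
If $n>t$ somewhere in a given unit disk and $t$ is large, then (R1) fails at each of $ct$ given sites around that disk. By Proposition \ref{prop:planar}, this has probability at most $e^{-ct}$. So $\mathcal N:=1+\sup_xn(x)/(1+|x|)^{1/2}$ has moments of all orders, bounded uniformly in $L$.

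Let $\Phi_j(z):=\sum_{i\neq j}G_L(z-z_i)$. By Jensen's inequality, $e^{\beta\Gain(j,0)}\leq e^{\beta\Phi_j(z_j)}\int\chi(x')e^{-\beta\Phi_j(z')}\,\dd z'$. Exchanging the roles of $z_j$ and $z'$ in the Gibbs integral, we obtain
\[
\EL\sum_j\frac{e^{\beta\Gain(j,0)}}{(1+|x_j|)^3}\leq\int\frac{\dd x}{(1+|x|)^3}\times\EL\sum_j\chi(x_j)\leq C.
\]
So there is a random $\Xi\geq0$ with $\EL\Xi\leq C$ such that $\Gain(j,0)\leq\Xi+C\log(1+|x_j|)$ for all $j$. By \eqref{gain},
\[
U(x_j)-U(0)\leq\Xi+C\mathcal N(1+|x_j|)^{1/2}.
\]
This bound also holds for the particles of the periodic lift. Let $r:=1+|x|$, and apply Lemma \ref{lem:max} with $y=0$ and $\varepsilon=r^{-3/2}$. We get
\[
U(x)-U(0)\leq r^{1/2}+\Xi+\sup_{t\geq0}\big(C\mathcal N(1+t)^{1/2}-r^{-3/2}t^2\big)\leq\Xi+C\mathcal N^{4/3}r^{1/2}.
\]
The left-hand side has mean zero by translation invariance, so $\EL|U(x)-U(0)|\leq Cr^{1/2}$. Finally, $\Phi-U=\kappa*\bX-\pi/4$ is bounded in $L^1(\PL)$.
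\end{proof}

\subsection{Passing to the limit: proof of Theorem \ref{theo:DLR}}
Fix $\La$, and take $p$ and $L$ such that $\La\subset\DD(0,2^{p-1})$ and $2^{p+2}<L$. Let
\[
\Phi^p(x):=-\int\log|x-y|\,\omega_p(y)\,(\bX(\dd y)-\dd y).
\]
On $\La$, the background part of $\Phi^p$ equals $\frac\pi2|x|^2$ up to a constant.

We have $-\Delta\Phi=2\pi(\bX-1)$. Write the compactly supported function $\omega_p\,(\Phi-U(0))$ as the logarithmic potential of its Laplacian, and integrate by parts the term containing $\nabla\Phi$. For $x\in\La$ this gives
\[
\Phi(x)-U(0)-\Phi^p(x)=\int k_p(x,y)\big(\Phi(y)-U(0)\big)\,\dd y,
\]
where $k_p(x,\cdot)$ is supported in $\{2^p\leq|y|\leq2^{p+1}\}$ and $|\nabla_xk_p|\leq C2^{-3p}$. By Lemma \ref{lem:sublinear},
\begin{equation}\label{far}
\EL\sup_\La|\nabla(\Phi-\Phi^p)|\leq C2^{-p/2}.
\end{equation}
By \eqref{W1}, the contribution of the particles with $|x_j|\geq2^p$ to the $W$-potential in $\La\times\F$ also has mean supremum at most $C2^{-p/2}$. We draw two conclusions.

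First, $\EL\sup_{\La\times\F}|V^{p+1}_\La-V^p_\La|\leq C2^{-p/2}$ for large $L$. The function under the expectation is non-negative, local and continuous on $\Conf$, so the same bound holds under any limit point $\Pp$. Hence $V^p_\La$ converges uniformly $\Pp$-a.s., and $\gamma^p_\La f\to\gamma_\La f$ $\Pp$-a.s. for every bounded $f$.

Second, under $\PL$ the exact potential of the exterior particles at $z\in\La\times\F$ is $\sum_{x_j\notin\La}G_L(z-z_j)$. Up to a constant, it differs from $V^p_\La(z)$ by
\[
(\Phi-\Phi^p)(x)-\sum_{x_i\in\La}(g_L+\log|\cdot|)(x-x_i)+\sum_{x_j\notin\La}\big(W_L(z-z_j)-\omega_p(x_j)W(z-z_j)\big).
\]
On bounded sets, the oscillations of $g_L+\log|\cdot|$ and of $G_L-G$ tend to $0$ as $L\to\infty$. The number of particles in $\La$ is tight. So, by \eqref{far}, the total variation distance between the exact conditional law and $\gamma^p_\La$ tends to $0$ in probability when $L\to\infty$ and then $p\to\infty$. For $f$ bounded, local and continuous, we obtain
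\[
\lim_{p\to\infty}\limsup_{L\to\infty}\big|\EL[f]-\EL[\gamma^p_\La f]\big|=0.
\]
By dominated convergence, the local function $\gamma^p_\La f$ is continuous at every configuration with no point on $\partial\La\times\F$. These configurations have full $\Pp$-measure. Letting $L\to\infty$ along the subsequence and then $p\to\infty$, we get $\E_\Pp[f]=\E_\Pp[\gamma_\La f]$. Such functions determine probability measures on $\Conf$, so $\gamma_\La$ preserves $\Pp$. \qed

\subsection{Two phases: proof of Theorem \ref{theo:NU}}
Let $\Pp$ be a limit point along multiples of $K$. It is invariant under $\sigma$ and under the translations of $\R^2\times\F$. By Theorem \ref{theo:PT}, $\E_\Pp[\Ob_x\Ob_{x'}]\geq\frac12$ for all $x,x'$. By the ergodic theorem,
\[
\bar\Ob:=\lim_{r\to\infty}\frac1{\pi r^2}\int_{\DD(0,r)}\Ob_x\,\dd x
\]
exists almost surely, and $\E_\Pp|\bar\Ob|\geq\E_\Pp[\bar\Ob^2]\geq\frac12$. The variable $\bar\Ob$ is odd under $\sigma$. It is invariant under the isometries of $\R^2$ and the translations of $\F$, and it does not depend on the particles in any bounded region.

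The kernels $\gamma_\La$ therefore preserve the events $\{\pm\bar\Ob>0\}$. So the two conditional laws $\Pp(\,\cdot\mid\pm\bar\Ob>0)$ satisfy the DLR equations. They are translation-invariant, mutually singular and exchanged by $\sigma$. Under them, $\Ob$ has the same mean as $\bar\Ob$, namely $\pm\E_\Pp|\bar\Ob|/\Pp(\bar\Ob\neq0)$.

The kernels $\gamma_\La$ commute with the orthogonal group of the plane, and $\Ob$ is invariant under this group. Averaging the two laws over it gives $\Pp^+$ and $\Pp^-$. \qed

\appendix
\section{The spin interaction: proof of Lemma \ref{lem:kernel}}\label{app:kernel}
The shortest non-zero $k$ are the roots $\pm(e_b\pm e_c)$ with $b\neq c$. For these, \eqref{def:mk} gives $m_k=\mu\pm aA_{bc}/2+O(1/\mu)$, the sign being that of $k_bk_c$. All other non-zero $k$ have $|k|\geq2$, and for $\mu$ large they satisfy $m_k\geq0.7\mu|k|\geq1.4\mu$. Recall that $K_0(t)\sim\sqrt{\pi/(2t)}\,e^{-t}$ as $t\to\infty$.

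\paragraph{The bounds \eqref{W1} and \eqref{W2}.} Summing over $k$ and over the periodic images gives $|W_L(x,\theta)|\leq Ce^{-0.9\mu|x|}$ for $|x|\geq r_*$, with $C$ independent of $\mu$. This implies \eqref{W1} for $\mu$ large. The function $W_L-\log|x|$ is superharmonic in $\{|x|<r_*\}\times\F$, and by \eqref{W1} it is at least $-\log r_*-1$ on the boundary. The minimum principle gives \eqref{W2}.

\paragraph{The leading term.} Let $r:=|x|\in[r_*,R_*]$. The periodic images are at distance at least $3R_*$. So, as $\mu\to\infty$, the function $W_L(x,\cdot)/K_0(\mu r)$ converges in $C^2(\F)$, uniformly in $x$ and $L$, to the contribution of the roots:
\[
w_{a,r}(\theta):=2\sum_{b\neq c}\Big(\cosh\frac{arA_{bc}}2\,\cos\theta_b\cos\theta_c+\sinh\frac{arA_{bc}}2\,\sin\theta_b\sin\theta_c\Big).
\]
For $a=0$ this is
\[
w_0(\theta)=2\Big(\sum_b\cos\theta_b\Big)^2-2\sum_b\cos^2\theta_b.
\]
The minimum of $w_0$ is attained exactly on the finite set $\mathcal B$ of sign matrices with zero sum. At these points the Hessian is $4\,\mathrm{Id}$.

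Each point of $\mathcal B$ is its own opposite in $\F$, so it is a critical point of every even function. Consequently, any even function which is close enough to $w_0$ in $C^2$ has the following two properties, with uniform constants:
\begin{itemize}
\item in a fixed neighbourhood of each point of $\mathcal B$, it exceeds its value at that point by an amount comparable to the squared distance;
\item outside these neighbourhoods, it exceeds all its values on $\mathcal B$ by a fixed positive amount.
\end{itemize}
This applies to $W_L(x,\cdot)/K_0(\mu r)$ if $a$ is small and then $\mu$ is large. It remains to compare the values on $\mathcal B$.

\paragraph{Selection of $\Dm$.} Let $(s_{ij})\in\mathcal B$, with row sums $\mathsf r_i$ and column sums $\mathsf c_j$. At this point,
\[
w_{a,r}=\mathrm{const}-2\Big(\cosh\frac{ar}2-1\Big)\Big(\sum_i\mathsf r_i^2+\sum_j\mathsf c_j^2\Big),
\]
where the constant does not depend on the point of $\mathcal B$.

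The zero-sum matrices with constant rows are orthogonal to the zero-sum matrices with constant columns. By Bessel's inequality, $\sum_i\mathsf r_i^2+\sum_j\mathsf c_j^2\leq q^3$, with equality if and only if $s_{ij}=f_i+f'_j$ for some vectors $f,f'$. If $f$ and $f'$ are both non-constant, then $f_i+f'_j$ takes at least three values. So equality holds exactly on $\Dm$. Thus $w_{a,r}$ is smaller on $\Dm$ than on $\mathcal B\setminus\Dm$, by a margin which is uniform in $r\geq r_*$. This margin persists for $W_L(x,\cdot)/K_0(\mu r)$ when $\mu$ is large.

Finally, the permutations of rows and columns and the transposition act transitively on $\Dm$. So $W_L(x,\cdot)$ is exactly constant on $\Dm$. We conclude that
\[
cK_0(\mu r)\dist(\theta,\Dm)^2\leq W_L(x,\theta)-\min W_L(x,\cdot)\leq CK_0(\mu r)\dist(\theta,\Dm)^2,
\]
with $c$ and $C$ independent of $\mu$. For $\mu$ large this implies \eqref{W3}. \qed

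\begin{thebibliography}{DMMV}
\bibitem[AGL]{AGL} M. Aizenman, S. Goldstein, J. L. Lebowitz. Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems. \emph{J. Stat. Phys.} 103 (2001).
\bibitem[AJJ]{AJJ} M. Aizenman, S. Jansen, P. Jung. Symmetry breaking in quasi-1D Coulomb systems. \emph{Ann. Henri Poincaré} 11 (2010).
\bibitem[AS]{AS} S. Armstrong, S. Serfaty. Local laws and rigidity for Coulomb gases at any temperature. \emph{Ann. Probab.} 49 (2021).
\bibitem[BL]{BL} J. Boursier, T. Leblé. Existence of a fluid phase for the two-dimensional one-component plasma. arXiv:2611.17174.
\bibitem[BMP]{BMP} L. Bowen, M. Michelen, W. Perkins. A phase transition for the hard sphere model on the hyperbolic plane. arXiv:2607.23873.
\bibitem[DMMV]{DMMV} M. Dutour Sikirić, D. Madore, P. Moustrou, F. Vallentin. Coloring the Voronoi tessellation of lattices. arXiv:1907.09751.
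\bibitem[ES]{ES} R. G. Edwards, A. D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38 (1988).
\bibitem[Kun]{Kun} H. Kunz. The one-dimensional classical electron gas. \emph{Ann. Physics} 85 (1974).
\bibitem[Leb]{Leb} T. Leblé. DLR equations, number-rigidity and translation-invariance for infinite-volume limit points of the 2DOCP. arXiv preprint, October 2024.
\bibitem[Lew]{Lew} M. Lewin. Coulomb and Riesz gases: the known and the unknown. \emph{J. Math. Phys.} 63 (2022).
\bibitem[LMP]{LMP} J. L. Lebowitz, A. Mazel, E. Presutti. Liquid-vapor phase transitions for systems with finite-range interactions. \emph{J. Stat. Phys.} 94 (1999).
\bibitem[MS]{MS} C. B. Muratov, T. M. Simon. Rigidity of the Abrikosov lattice. arXiv:2612.10083.
\bibitem[OAI]{OAI} OpenAI. A continuum temperature singularity for a radial pair potential. Preprint, github.com/openai/math, September 2026.
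\bibitem[RNS]{RNS} S. Rota Nodari, S. Serfaty. Renormalized energy equidistribution and local charge balance in 2D Coulomb systems. \emph{Int. Math. Res. Not.} (2015).
\bibitem[Rue]{Rue} D. Ruelle. Existence of a phase transition in a continuous classical system. \emph{Phys. Rev. Lett.} 27 (1971).
\bibitem[Tho]{Tho} E. Thoma. Overcrowding and separation estimates for the Coulomb gas. arXiv:2210.05902.
\bibitem[Tim]{Tim} Á. Timár. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013).
\bibitem[Vil]{Vil} J. Villain. Two-level systems in a spin-glass model: I. \emph{J. Phys. C} 10 (1977).
\bibitem[Wol]{Wol} U. Wolff. Collective Monte Carlo updating for spin systems. \emph{Phys. Rev. Lett.} 62 (1989).
\end{thebibliography}
\end{document}
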